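# Deformations of partitioned binary relations: correction, extension and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Mazorchuk introduced the category 𝔓𝔅 of partitioned binary relations, with a one-parameter deformation intended to contain the deformed partition, Brauer and Temperley–Lieb categories. We show that their deformed product is not associative, and that no flat deformation of 𝔓𝔅 can serve this purpose. We then construct a composition on the same diagrams which does have such a deformation, and prove a uniqueness theorem for it. The construction extends to any number of parameters and realises two-parameter deformations that Martin and Mazorchuk left open. We classify all twistings of these categories, and of their endomorphism monoids, with values in any abelian group.

## 1. Introduction

### 1.1 Previous results

A *partitioned binary relation* (PBR) α: X→Y between finite sets is a binary relation on X⊔Y. Its *row* at v is α(v) = {w : (v,w)∈α}. The composite β∘α contains (v,w) when some path from v to w uses edges of α and β alternately. The identity ε_X joins the two copies of each point in both directions. The tensor product ⊗ is disjoint union.

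This defines the category 𝔓𝔅 of Martin and Mazorchuk [MM]. It is also a full subcategory of the category Int(Rel) of Joyal, Street and Verity [JSV]. It contains the category of binary relations. It contains the partition category [M] through the map Ψ that regards a partition as an equivalence relation.

The deformation theorem of [MM] (Proposition 7 and Theorem 9; I follow the arXiv version) concerns the number f(β,α) of classes of *frothy cycles*. These are the alternating cycles none of whose edges lies on an alternating path between boundary points. The theorem asserts that f satisfies the *cocycle identity*

$$\tau(c,b)+\tau(cb,a)=\tau(b,a)+\tau(c,ba).\tag{1}$$

Equivalently, the product $\delta^{f(\beta,\alpha)}\beta\circ\alpha$ is associative. In [MM, §4.3] the authors leave open how to realise the known two-parameter deformations, such as that of the partial Brauer category [MM2].

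Solutions of (1), also called *twistings*, are studied for the classical diagram monoids in [W, EGMR], and for decorated versions in [FST]. Loop counting in free traced categories is treated in [A]. I know of no later correction or extension of the deformation theorem for PBRs.

### 1.2 The frothy deformation is not associative

Consider PBRs α: {x}→{y}, β: {y}→{z} and γ: {z}→{u} given by

$$\alpha=\{(y,y)\},\qquad \beta=\{(y,y),(y,z),(z,y)\},\qquad \gamma=\varnothing .$$

The alternating path $(z,y)_\beta,(y,y)_\alpha,(y,y)_\beta,(y,y)_\alpha,(y,z)_\beta$ uses every edge, so f(β,α)=0. Since γ has no edges, f(γ,β∘α)=f(γ,β)=0. But γ∘β={(y,y)}, and this loop forms a frothy cycle with the loop of α. Hence f(γ∘β,α)=1, and (1) fails.

The proof in [MM] overlooks that a cycle can become frothy when a third factor is attached.

### 1.3 New results

For composable PBRs $\alpha_i:X_{i-1}\to X_i$, define a directed graph $G(\alpha_k,\dots,\alpha_1)$. Its vertices are the *states* (i,v), for $v\in X_{i-1}\sqcup X_i$, and one *exit* for each point of $X_0\sqcup X_k$. An edge (v,w) of $\alpha_i$ gives an arrow from (i,v) to

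- (i+1,w), if $w\in X_i$ and i<k;
- (i−1,w), if $w\in X_{i-1}$ and i>1;
- the exit w, otherwise.

The states at points of $X_0\sqcup X_k$ are *entries*, and the other states are *inner*. Every vertex is considered to reach itself. A vertex is *trapped* if it reaches no exit. A *closed class* is a strongly connected component, other than an exit, which no arrow leaves.

Walks in this graph are the alternating paths. Thus (β∘α)(v) is the set of exits reached from the entry v of G(β,α). Any two closed walks in a strong component are contained in a third. So f(β,α) counts the strong components that contain a cycle and meet no walk from an entry to an exit.

Define a new product and a new statistic:

$$(\beta\bullet\alpha)(v)=\begin{cases}\varnothing&\text{if the entry }v\text{ reaches a trapped vertex},\\ (\beta\circ\alpha)(v)&\text{otherwise,}\end{cases}$$

$$r(\beta,\alpha)=\text{the number of closed classes of }G(\beta,\alpha)\text{ that contain a cycle}.$$

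The product • adapts the *demonic composition* of program semantics [BW]. The statistic r is modelled on the recurrent classes of a Markov chain.

Let L be a finite lattice with bottom ⊥ and top ⊤, and put L° = L∖{⊤}.

**Theorem A (construction).** *There are monoidal categories $\mathfrak{PB}^L$ and $\mathfrak D^L$ with finite hom-sets, and full functors $\mathfrak{PB}\leftarrow\mathfrak{PB}^L\to\mathfrak D^L$ that are the identity on objects. Both carry ℕ₀-valued cocycles $r_l$, for l∈L°. The product*

$$b\diamond a=\Big(\prod_{l\in L^\circ}\delta_l^{\,r_l(b,a)}\Big)\,ba$$

*defines flat deformations $\mathfrak{PB}^L(\delta)$ and $\mathfrak D^L(\delta)$ over $\mathbb Z[\delta_l:l\in L^\circ]$.*

*If |L|=1, then $\mathfrak{PB}^L=\mathfrak{PB}$. If |L|=2, then the morphisms of $\mathfrak D:=\mathfrak D^L$ are exactly the PBRs, the composition is •, and the cocycle is r.*

As in [MM], an *embedding* is an injection that preserves composition. It need not preserve identities.

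**Theorem B (what the deformations contain).**

1. *𝔓𝔅, and hence the category of binary relations, embeds in $\mathfrak{PB}^L(\delta)$ and in $\mathfrak D(\delta)$.*
2. *Ψ embeds the deformed partition, Brauer and Temperley–Lieb categories in $\mathfrak D(\delta)$. If L is a three-element chain, the two-parameter partial Brauer, Motzkin and blob categories embed in $\mathfrak{PB}^L(\delta)$ and in $\mathfrak D^L(\delta)$.*
3. *Each of the following classes is a subcategory of 𝔓𝔅 on which • = ∘ and r = f:*
   - *the PBRs whose rows have at most one element, which include all oriented partial Brauer diagrams;*
   - *the supports of doubly stochastic matrices, whose proportion among PBRs X→Y tends to 1 as |X|+|Y|→∞.*

Thus the formula of [MM] is valid on a subcategory containing almost all PBRs, and $\mathfrak D(\delta)$ extends it associatively to all of them.

For a category 𝒞 and an abelian group A, let H²(𝒞;A) be the group of A-valued solutions of (1) modulo the *coboundaries* ∂h(b,a)=h(b)+h(a)−h(ba).

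**Theorem C (classification).** *Let 𝒞 be a full subcategory of $\mathfrak{PB}^L$ or $\mathfrak D^L$ that has a nonempty object, for example a single endomorphism monoid. For every abelian group A, the map*

$$A^{L^\circ}\to H^2(\mathcal C;A),\qquad (s_l)\mapsto\Big[\sum_l r_l\,s_l\Big]$$

*is an isomorphism. In particular, H² vanishes for 𝔓𝔅 and for each monoid $\mathfrak{PB}_n$ of PBRs from an n-element set to itself, n≥1.*

So every twisting by invertible scalars is, after rescaling the diagrams, a unique specialisation of the family in Theorem A.

The next theorem also covers deformations of 𝔓𝔅 in which a product of diagrams is an arbitrary linear combination of diagrams.

**Theorem D (the original product cannot be used).** *Let (R,𝔪) be a commutative complete Noetherian local ring with residue field k. Let Λ be an associative R-algebra, free of finite rank, with $\Lambda/\mathfrak m\Lambda=k[\mathfrak{PB}_n]$, where n≥1. Then the trivial representation lifts to an algebra map Λ→R.*

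*Consequently, let δ∈R, and suppose some R-linear multiplicative map from the partition algebra P₂(δ) to Λ sends every diagram to a lift of a PBR. Then δ=1. For the Temperley–Lieb algebra TL₃(δ), the same hypothesis forces δ²=1.*

Finally, call a pair (β,α) *unambiguous* if no entry of G(β,α) reaches both an exit and a trapped vertex.

**Theorem E (uniqueness of the repair).** *Exactly two associative compositions ∗ of PBRs agree with ∘ on unambiguous pairs and satisfy (β⊗β′)∗(α⊗α′)=(β∗α)⊗(β′∗α′). They are ∘ and •.*

## 2. Proof of Theorem A

### 2.1 Labelled diagrams

An *L-diagram* a=(α,λ): X→Y is a PBR α together with a labelling λ: X⊔Y→L such that λ(v)=⊤ whenever α(v)=∅.

A *network* is a finite directed graph with vertices labelled in L and with a distinguished set of exits. Exits have label ⊥ and no outgoing arrows. Every other vertex without outgoing arrows has label ⊤. Composable L-diagrams $a_i=(\alpha_i,\lambda_i)$ give a network $G(a_k,\dots,a_1)$, in which the state (i,v) has label $\lambda_i(v)$.

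For a vertex s of a network, let E(s) be the set of exits it reaches, and put

$$\mu(s)=\begin{cases}\top&\text{if }s\text{ reaches a trapped vertex},\\ \text{the join of the labels of all vertices reached from }s&\text{otherwise.}\end{cases}$$

The *label* of a closed class is the join of the labels of its vertices. For l∈L°, let $r_l(G)$ be the number of closed classes with label l. A closed class without a cycle is a single vertex labelled ⊤, so it is never counted.

Define the product $[a_k,\dots,a_1]$ to be the diagram whose row and label at v are the values of E and μ at the entry v. If the row is empty, the entry is trapped and the label is ⊤. So the product is an L-diagram. Write ba=[b,a] and $r_l(a_k,\dots,a_1)=r_l(G(a_k,\dots,a_1))$.

### 2.2 Eliminating vertices

Let G be a network, W a set of non-exit vertices, and K the complement of W. Call w∈W *stuck* if it does not reach K. For s∈K, let W(s) consist of s and all vertices reached from s by walks that stay in W after their first vertex.

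Define G/W on the vertex set K, with the same exits, as follows.

- There is an arrow s→t if G has a walk of positive length from s to t with interior in W.
- The label of s is ⊤ if W(s) contains a stuck vertex. Otherwise it is the join of the labels on W(s).

This is a network. Indeed, a non-exit with no outgoing arrow in G/W either has none in G or has a stuck successor.

**Lemma 1.** *On K, the functions E and μ are the same for G and G/W. For l∈L°,*

$$r_l(G)=r_l(G/W)+\#\{\text{closed classes of }G\text{ with label }l\text{ contained in }W\}.$$

*Proof.* Reachability between vertices of K is the same in both graphs. Hence so are E and the property of being trapped. The set reached from s∈K in G is the union of the sets W(t), over all t∈K reached from s.

Stuck vertices are trapped. So if s reaches a stuck vertex, both values of μ(s) are ⊤. Suppose s reaches none. Then the two joins in the definition of μ(s) agree. Moreover, any trapped vertex reached from s goes on to reach a vertex of K, which is also trapped. So the two values of μ(s) again agree.

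If a closed class C of G meets K, it contains no stuck vertex and equals $\bigcup_{t\in C\cap K}W(t)$. So C∩K is a closed class of G/W with the same label.

Conversely, let C′ be a closed class of G/W with label l≠⊤. The set $C=\bigcup_{t\in C'}W(t)$ is the set reached from C′ in G, and it contains no stuck vertex. Every vertex of C therefore reaches K, and so reaches C′. Thus C is a closed class of G with C∩K=C′. This gives a bijection between the closed classes of label l in G/W and those in G that meet K. ∎

### 2.3 Associativity

Take diagrams a: X→Y, b: Y→Z and c: Z→U. In G=G(c,b,a), let W={(1,y),(2,y) : y∈Y}. We claim that G/W=G(c,ba).

The arrows coming from a and b form a copy of G(b,a), with the exit z∈Z replaced by the state (3,z). The inner states of this copy form W, and such a state is stuck exactly when it is trapped in G(b,a). A trapped entry of G(b,a) either has a trapped inner successor, or has no outgoing arrow and is labelled ⊤. It follows that in G/W the entries of G(b,a) have precisely the rows and labels of ba. The states of c have no arrows into W and are unchanged. This proves the claim.

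The closed classes with label in L° that lie in W are exactly those of G(b,a). Lemma 1 now gives

$$[c,b,a]=c(ba),\qquad r_l(c,b,a)=r_l(c,ba)+r_l(b,a).$$

Eliminating the states over Z instead gives

$$[c,b,a]=(cb)a,\qquad r_l(c,b,a)=r_l(cb,a)+r_l(c,b).$$

So the product is associative, and each $r_l$ satisfies (1).

Put $1_X=(\varepsilon_X,\bot)$. The graphs $G(a,1_X)$ and $G(1_Y,a)$ are acyclic, so every $r_l$ vanishes on them. In both graphs the entry v reaches just one state of a, namely v, and reaches the exits α(v). Hence $a1_X=a=1_Ya$.

This defines $\mathfrak{PB}^L$. The deformation $\mathfrak{PB}^L(\delta)$ has hom-modules that are free on the L-diagrams, with product ⋄. Tensor products give disjoint unions of networks, so both categories are monoidal. Forgetting labels is a full functor to 𝔓𝔅, and it is an isomorphism when |L|=1.

### 2.4 The quotient

Write (α,λ)≈(α′,λ′) if λ=λ′ and α(v)=α′(v) whenever λ(v)≠⊤.

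Suppose a≈a′ and b≈b′. The networks G(b,a) and G(b′,a′) differ only in arrows that leave vertices labelled ⊤. By considering the first such vertex on a walk, we see that a vertex s reaches the label ⊤ in one network exactly when it does so in the other. In that case μ(s)=⊤ in both. Otherwise, the part reached from s is identical in the two networks. Hence ba≈b′a′ and $r_l(b,a)=r_l(b',a')$.

The relation ≈ also respects ⊗. So $\mathfrak D^L=\mathfrak{PB}^L/{\approx}$ is a monoidal category carrying the cocycles $r_l$.

If L={⊥<⊤}, each class has a unique representative in which the label ⊤ occurs exactly at the empty rows. The classes are therefore the PBRs. On these representatives the product is • and $r_\bot=r$. ∎

## 3. Proof of Theorem B

**Part 1.** The map α↦(α,⊤) is injective and multiplicative, and all $r_l$ vanish on its image. This embeds 𝔓𝔅 in $\mathfrak{PB}^L(\delta)$.

For $\mathfrak D(\delta)$, put $X^+=X\sqcup\{\infty_X\}$. For α: X→Y, define

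$$\alpha^+=\alpha\cup\{(v,\infty_Y):v\in X^+\sqcup Y^+\}.$$

Let β: Y→Z. Every state of G(β⁺,α⁺) reaches the exit $\infty_Z$, so nothing is trapped and r(β⁺,α⁺)=0. A walk that meets a new point can reach no other exit. Hence β⁺•α⁺=(β∘α)⁺.

**Part 2.** We prove a more general statement. Let M be a finite lattice, and let L be M with a new top ⊤ adjoined. Consider partitions whose blocks are labelled in M. Compose them as usual, giving merged blocks the join of their labels. Replace each component that lies entirely in the middle row by the scalar $\delta_l$, where l is its label.

Send such a partition to its equivalence relation, labelling each point by the label of its block. This map is injective, even modulo ≈. We check that it is multiplicative.

Let p: X→Y and q: Y→Z be labelled partitions, and let C be a component of their concatenation. No arrow of G(q,p) joins different components. If C misses Y, it is a single block and is copied unchanged to the product.

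Otherwise, every block in C meets Y. Let S be the set of inner states over C. The loops (y,y) give arrows in both directions between (1,y) and (2,y). Any two points of C∩Y are linked by a chain in Y whose consecutive points share a block. So S is strongly connected. Every entry over C has an arrow into S, every exit over C has an arrow from S, and the label of every block in C occurs on S.

Let l be the join of these labels. If C meets X⊔Z, nothing over C is trapped, and the product has the block C∩(X⊔Z) with label l. If C⊆Y, then S is a single closed class with label l. This proves multiplicativity.

For |M|=1 this map is Ψ, which restricts to Brauer and Temperley–Lieb diagrams.

For M={0<1}, take a partial Brauer diagram and label its pairs 0 and its singletons 1. A component of a concatenation is a path or a loop, and it has label 1 exactly when it ends in a singleton. So composition preserves this labelling. In the middle row, loops give δ₀, and open paths (including isolated points) give δ₁. This is the two-parameter partial Brauer product [MM2], whose planar part is the Motzkin product.

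For blob diagrams [MS], label plain arcs 0 and blobbed arcs 1. Blobs are then idempotent, plain loops give δ₀, and blobbed loops give δ₁.

**Part 3.** Both classes contain the identities.

Suppose all rows of α and β have at most one element. Then every vertex of G(β,α) has at most one outgoing arrow. So each entry reaches at most one exit, a vertex that reaches an exit reaches no trapped vertex, and every cycle is a closed class. All claims for the first class follow.

Now let α and β be supports of doubly stochastic matrices, and use those matrices to weight the arrows of G(β,α). Every state has outgoing weight 1. Every vertex other than an entry has incoming weight 1, and entries have incoming weight 0. Comparing total weights gives:

> (†) If no arrow leaves a set S of states, then S contains no entry and no arrow enters S.

Apply (†) to the set T of trapped vertices. No entry reaches T, so β•α=β∘α.

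Apply (†) to the set reached from a vertex t∈T. Every vertex that reaches t is reached from t. So all strong components in T are closed.

Finally, apply the reversed form of (†) to the set of vertices reached from no entry. This set contains no exit and no arrow leaves it, so it lies in T. Thus T is exactly the set of vertices lying on no walk from an entry to an exit. Hence f=r.

Form the matrix whose (v,w) coefficient is the total weight of the walks from the entry v to the exit w. Its support is β∘α. Its row sums are 1, because a finite Markov chain that can always reach an absorbing state is absorbed almost surely. Its column sums are 1 by the same argument with the arrows reversed. So the second class is closed under composition.

For the density claim, let N=|X|+|Y|≥2. Suppose the matrix of α has no s×(N−s) zero submatrix with 1≤s≤N−1. Then α is nonempty. Delete the row and column of any edge and apply the Frobenius–König theorem to what remains. This shows that every edge lies in a permutation contained in α. The average of these permutation matrices is doubly stochastic with support α.

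The proportion of PBRs that have such a zero submatrix is at most

$$\sum_{s=1}^{N-1}\binom Ns^2 2^{-s(N-s)}\le 2\sum_{1\le s\le N/2}\big(N^2\,2^{-N/2}\big)^s,$$

which tends to 0. ∎

## 4. Proofs of Theorems C and D

### 4.1 A criterion for coboundaries

Let 𝒞 be a category with an object O whose only endomorphism is the identity. Assume there are morphisms $i_X:O\to X$ and $p_X:X\to O$ for every X. Let I(X) and J(X) be the groups of integer combinations with coefficient sum zero of morphisms O→X and X→O, respectively. A cocycle τ extends bilinearly to pairings ⟨ , ⟩: J(X)×I(X)→A.

**Lemma 2.** *For m: X→Y, η∈J(Y) and ζ∈I(X), we have ⟨ηm,ζ⟩=⟨η,mζ⟩. The cocycle τ is a coboundary if and only if all these pairings vanish.*

*Proof.* By (1), τ(bm,a)−τ(b,ma)=τ(m,a)−τ(b,m). Each term on the right is independent of a or of b. This gives the first claim.

If τ=∂h, then $\tau(b,a)=h(b)+h(a)-h(1_O)$ for a: O→X and b: X→O. So the pairings vanish.

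Conversely, suppose they vanish. For m: X→Y, put

$$h(m)=\tau(m,i_X)+\tau(p_Y,mi_X)-\tau(p_X,i_X).$$

Let n: Y→Z. Applying (1) to $(n,m,i_X)$ and to $(p_Z,n,mi_X)$ gives

$$\tau(n,m)+h(nm)=\tau(m,i_X)+\tau(p_Z,n)+\tau(p_Zn,mi_X)-\tau(p_X,i_X).$$

Since $\langle p_Zn-p_Y,\ mi_X-i_Y\rangle=0$, we have

$$\tau(p_Zn,mi_X)=\tau(p_Zn,i_Y)+\tau(p_Y,mi_X)-\tau(p_Y,i_Y).$$

Substitute this and apply (1) to $(p_Z,n,i_Y)$. The result is τ(n,m)+h(nm)=h(m)+h(n). ∎

### 4.2 Proof of Theorem C

**Reduction.** We may assume that 𝒞 contains ∅ and a one-point set {o}. To see this, let 𝒞′ be the full subcategory obtained by adding these objects. Inject each added object into a nonempty object of 𝒞, and pad diagrams with isolated points labelled ⊤. This gives a multiplicative map 𝒞′→𝒞 that fixes 𝒞 and preserves every $r_l$.

By pulling back along this map, every cocycle on 𝒞 extends to 𝒞′. Likewise, if $\sum r_ls_l$ is a coboundary on 𝒞, it is one on 𝒞′. So the theorem for 𝒞′ implies the theorem for 𝒞.

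We now apply Lemma 2 with O=∅. We compute in $\mathfrak{PB}^L$, and all the identities pass to $\mathfrak D^L$.

The diagrams ∅→{o} are the edgeless diagram κ and, for each l∈L, the loop $\ell_l$ with label l. Write κ′ and $\ell'_l$ for the same diagrams regarded as morphisms {o}→∅. Put $\xi=\ell_\bot-\kappa$.

**The elements mξ span I(X).** Let a=(α,λ): ∅→X and x∈X. Define m: {o}→X as follows.

- The point x has row {o} and label ⊥.
- The point o has row α(x) and label λ(x).
- All other rows and labels are those of a.

Then $m\ell_\bot=a$, while mκ is a with the row at x emptied and labelled ⊤. Empty the rows one at a time. This expresses the difference between a and the edgeless diagram as a sum of elements mξ, and these differences span I(X).

The elements $\ell'_l-\kappa'$ span J({o}). By Lemma 2, a cocycle τ is therefore a coboundary exactly when all the values

$$t_l(\tau)=\langle\ell'_l-\kappa',\ \xi\rangle\qquad(l\in L)$$

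vanish.

**The value $t_\top$ is always zero.** Let b: {o}→{o} be the PBR β of §1.2, with both labels ⊥. It has a loop at the domain point and both through edges. Directly from the definition,

$$b\ell_\bot=\ell_\bot,\qquad b\kappa=\kappa,\qquad \ell'_\top b=\kappa'b=\ell'_\top .$$

Hence

$$t_\top(\tau)=\langle\ell'_\top-\kappa',\ b\xi\rangle=\langle(\ell'_\top-\kappa')b,\ \xi\rangle=0.$$

**Conclusion.** We have shown that $(t_l)_{l\in L^\circ}$ is an injective homomorphism $H^2(\mathcal C;A)\to A^{L^\circ}$. The network $G(\ell'_l,\ell_\bot)$ is a single closed class with label l. The other three networks that occur in $t_l$ are acyclic. So $t_l(\sum_j r_js_j)=s_l$ for every l∈L°. The injection is therefore bijective, and its inverse is the map in the theorem. ∎

### 4.3 Proof of Theorem D

We combine $H^2(\mathfrak{PB}_n;A)=0$ with the standard lifting argument of deformation theory.

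Choose an R-basis $(e_\alpha)$ of Λ lifting the PBRs. Define an R-linear map χ₁: Λ→R by $\chi_1(e_\alpha)=1$. Suppose inductively that $\chi_i$ is R-linear, is congruent to χ₁ modulo 𝔪, and has defect

$$d(x,y)=\chi_i(xy)-\chi_i(x)\chi_i(y)\in\mathfrak m^i\qquad(x,y\in\Lambda).$$

Associativity gives

$$d(xy,z)+d(x,y)\chi_i(z)=d(x,yz)+\chi_i(x)d(y,z).$$

Modulo $\mathfrak m^{i+1}$, the value d(x,y) depends only on x and y modulo 𝔪Λ. So $(\beta,\alpha)\mapsto d(e_\beta,e_\alpha)$ is a cocycle on $\mathfrak{PB}_n$ with values in $\mathfrak m^i/\mathfrak m^{i+1}$. By Theorem C it equals ∂h for some h.

Lift h to an R-linear map $H:\Lambda\to\mathfrak m^i$, and put $\chi_{i+1}=\chi_i+H$. On basis elements, the new defect is congruent to d−∂h=0 modulo $\mathfrak m^{i+1}$. The maps $\chi_i$ therefore converge to a multiplicative map χ: Λ→R lifting the trivial representation.

Now compose χ with a map as in the statement. We obtain a multiplicative R-linear map φ whose value on every diagram is a unit.

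In P₂(δ), let q be the one-block partition and let p={{1},{1′},{2,2′}}. The relations q²=q, qpq=q and p²=δp give, in turn, φ(q)=1, φ(p)=1 and δ=1.

In TL₃(δ), the relations $u_i^2=\delta u_i$ give $\varphi(u_i)=\delta$. Then $u_1u_2u_1=u_1$ gives δ²=1. ∎

## 5. Proof of Theorem E

By Theorem A and the definition of •, both ∘ and • have the stated properties. They differ on the pair (γ,β) of §1.2.

Let ∗ be any composition with these properties. A pair containing the diagram of a bijection is unambiguous. So the $\varepsilon_X$ are identities for ∗, and ∗ commutes with renaming points.

For a set S, let $0_S:\varnothing\to S$ be the edgeless PBR, and let $\Delta_S:\varnothing\to S$ consist of a loop at each point. Let w: {o}→{o} have exactly two edges: a loop at the codomain point, and an edge from the codomain point to the domain point. Put

$$\sigma=w*0_{\{o\}}\in\{\Delta_{\{o\}},\,0_{\{o\}}\}.$$

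We show that σ determines ∗. Every product evaluated explicitly below is unambiguous, and so is computed using ∘.

**Step 1: reduce to an empty domain.** Let $\hat\alpha$ denote α: X→Y regarded as a morphism ∅→X⊔Y. Then $\hat\alpha=(\varepsilon_X\otimes\alpha)*\widehat{\varepsilon_X}$. This pair is unambiguous: an entry is trapped if its row in α is empty, and otherwise it reaches no trapped vertex. Associativity and compatibility with ⊗ give

$$\widehat{\beta*\alpha}=(\varepsilon_X\otimes\beta)*\hat\alpha .$$

The same holds for ∘ and •. So we may assume α: ∅→Y and β: Y→Z. Put γ=β∘α.

**Step 2: cut the graph at its inner states.** Let S be the set of inner states of G=G(β,α). Let g: S→Z be the PBR whose edges are the arrows of G, where z stands for both the entry and the exit at z.

Let m: S→Y have the edges y→(1,y) and (2,y)→y for y∈Y, and the edges (1,y)→(2,y′) for (y,y′)∈α. Then $m*\Delta_S=\alpha$ and β∗m=g. In both products each entry meets just one row of α or β, so both pairs are unambiguous as in Step 1. Hence

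$$\beta*\alpha=g*\Delta_S.$$

**Step 3: remove the inner states.** Write S=N⊔T, where T is the set of trapped inner states of G. We have $\Delta_S=(\Delta_N\otimes\varepsilon_T)*\Delta_T$.

The pair $(g,\Delta_N\otimes\varepsilon_T)$ is unambiguous, because every state of N reaches an exit and every arrow into T now leads to an exit. Its product g′: T→Z has rows

$$g'(t)\subseteq T\quad(t\in T),\qquad g'(z)=\gamma(z)\cup T_z\quad(z\in Z).$$

Here $T_z\subseteq T$ is nonempty exactly when the entry z reaches T in G. Let $F=\{z:T_z\ne\varnothing\}$.

For B⊆Z, let B′ be a copy of B, and let $h_B:B'\to Z$ have the edges γ∪{(z,z′) : z∈B}. Define n: T→F′ by n(t)=g′(t) and $n(z')=T_z$. Then $g'=h_F*n$, and this pair is unambiguous because the sets $T_z$, z∈F, are nonempty. Also $n*\Delta_T=0_{F'}$, because every entry of that pair is trapped. Therefore

$$\beta*\alpha=h_F*0_{F'}.$$

**Step 4: isolate the ambiguous entries.** Let B={z∈F : γ(z)≠∅}. These are exactly the entries of G that reach both an exit and a trapped vertex. Put $j=0_{(F\setminus B)'}\otimes\varepsilon_{B'}$.

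Then $0_{F'}=j*0_{B'}$, since all entries of this pair are trapped. Also $h_F*j=h_B$. In this second pair, the entries in F∖B are trapped, and those in B reach no trapped vertex. So

$$\beta*\alpha=h_B*0_{B'}.$$

Take another copy B″ of B. Define u: B″→Z by u(z)={z″} and u(z″)=γ(z) for z∈B, and by u(z)=γ(z) for z∉B. Regard $w^{\otimes B}$ as a morphism B′→B″. Since γ(z)≠∅ for z∈B, the pair $(u,w^{\otimes B})$ is unambiguous, and its product is $h_B$. Compatibility with ⊗ now gives

$$\beta*\alpha=u*\big(w^{\otimes B}*0_{B'}\big)=u*\sigma^{\otimes B}.$$

This last pair is unambiguous for either value of σ. If σ is the loop, the product is γ=β∘α. If σ is edgeless, the product is γ with the rows in B emptied, which is β•α. Since σ does not depend on α or β, the composition ∗ equals ∘ or •. ∎

## References

[A] S. Abramsky, *Abstract scalars, loops, and free traced and strongly compact closed categories*, arXiv:0910.2931.

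[BW] R. Backhouse, J. van der Woude, *Demonic operators and monotype factors*, Math. Structures Comput. Sci. 3 (1993), 417–433.

[EGMR] J. East, R. D. Gray, P. A. Azeef Muhammed, N. Ruškuc, *Twisted products of monoids*, arXiv:2507.04486.

[FST] M. Fresacher, W. Stewart, D. Tubbenhauer, *Generalized diagram categories and monoids, and their representations*, arXiv:2512.17177.

[JSV] A. Joyal, R. Street, D. Verity, *Traced monoidal categories*, Math. Proc. Cambridge Philos. Soc. 119 (1996), 447–468.

[M] P. Martin, *Temperley–Lieb algebras for nonplanar statistical mechanics: the partition algebra construction*, J. Knot Theory Ramifications 3 (1994), 51–82.

[MM] P. Martin, V. Mazorchuk, *Partitioned binary relations*, Math. Scand. 113 (2013), 30–52; arXiv:1102.0862.

[MM2] P. Martin, V. Mazorchuk, *On the representation theory of partial Brauer algebras*, Q. J. Math. 65 (2014), 225–247.

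[MS] P. Martin, H. Saleur, *The blob algebra and the periodic Temperley–Lieb algebra*, Lett. Math. Phys. 30 (1994), 189–206.

[W] S. Wilcox, *Cellularity of diagram algebras as twisted semigroup algebras*, J. Algebra 309 (2007), 10–31.
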